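\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title{\textbf{Sharp Sobolev inequalities for invariant functions on Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on a closed Riemannian manifold the critical Sobolev inequality for functions invariant under a compact group of isometries holds with its best constant, for every group and every exponent. This is the equivariant form of Aubin's conjecture. When no orbit is finite, it was known under additional hypotheses on the action, introduced by Faget. The proof rests on a second order expansion of the invariant isoperimetric profile and applies also to singular Riemannian foliations. It further gives the sharp Moser--Trudinger inequality and a criterion for the existence of extremal functions.
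\end{abstract}

\section{Introduction}

Let $N\ge2$, $1\le p<N$ and $q=\frac{Np}{N-p}$. Denote by $K(N,p)$ the best constant in the Euclidean inequality
\[
\|f\|_{L^q(\R^N)}\le K(N,p)\|\nabla f\|_{L^p(\R^N)},
\]
which was computed by Aubin \cite{Au} and Talenti \cite{Ta}. Aubin conjectured that the same constant is admissible on closed Riemannian manifolds of dimension $N$, once a lower order term is added. This was proved by Hebey--Vaugon \cite{HV1} for $p=2$, by Aubin--Li \cite{AL} and Druet \cite{D2} for $1<p<N$, and by Druet \cite{D3} for $p=1$. Namely, on every such manifold there is a constant $B$ such that
\begin{equation}\label{classical}
\|f\|_q^\theta\le K(N,p)^\theta\|\nabla f\|_p^\theta+B\|f\|_p^\theta
\end{equation}
for all $f\in W^{1,p}$, with $\theta=\min\{p,2\}$.

Symmetry improves both the exponent and the constant. Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n$, and let $G$ be a compact group of isometries. Let $k$ be the smallest dimension of an orbit, $A$ the smallest volume of a $k$ dimensional orbit, and $N=n-k$. Hebey--Vaugon \cite{HV2} proved that invariant functions in $W^{1,p}(M)$ belong to $L^q(M)$, with $q=\frac{Np}{N-p}$ as above. For $k\ge1$ this exponent is supercritical on $M$. Faget \cite{F1} found that the infimum of the admissible constants in front of the gradient is $K(N,p)A^{-1/N}$. The equivariant form of Aubin's problem asks whether this infimum is admissible, that is, whether
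\begin{equation}\label{main}
\|u\|_q^\theta\le\Big(\frac{K(N,p)}{A^{1/N}}\Big)^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta
\end{equation}
for all invariant $u$.

We answer this question for all group actions, and in a wider setting. Throughout the paper, $\F$ is a partition of $M$ of one of the following two types:
\begin{itemize}
\item[(a)] the orbits of a compact, possibly disconnected, group of isometries;
\item[(b)] a singular Riemannian foliation with closed leaves (see \cite{Mol,MR}).
\end{itemize}
In both cases we call the members of $\F$ \emph{leaves}. They are compact embedded submanifolds, and they are equidistant: the distance to a leaf is constant on every leaf. A function is \emph{basic} if it is constant on leaves, and $W^{1,p}_\F(M)$ is the closed subspace of $W^{1,p}(M)$ formed by the functions which have a basic representative. Put
\[
k=\min_{L\in\F}\dim L,\qquad N=n-k,\qquad A=\min\{|L|:L\in\F,\ \dim L=k\},
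\]
where $|L|$ is the volume of $L$, or its cardinality if $k=0$. We always assume that $N\ge2$. A leaf of dimension $k$ and volume $A$ is called a \emph{least leaf}.

\begin{thm}\label{thm:A}
Let $1\le p<N$, $q=\frac{Np}{N-p}$ and $\theta=\min\{p,2\}$. There is a constant $B=B(M,g,\F,p)$ such that \eqref{main} holds for all $u\in W^{1,p}_\F(M)$. The constant in front of the gradient cannot be lowered.
\end{thm}

\begin{rem}\label{rem:faget}
In case (a) with $p=2$, Faget \cite{F2} proved \eqref{main} under either of two hypotheses, $(\mathcal H_1)$ and $(\mathcal H_2)$, which are recalled in \cite[Section 2]{De}. Both require, among other things, that each least orbit be an orbit of an auxiliary group of isometries having only principal orbits near it. This forces the normal bundle of the least orbit to be trivial. For example, let $U(m+1)$ act diagonally on $(\mathbb{CP}^m)^\ell$, where $m,\ell\ge2$. The only least orbit is the diagonal, and its normal bundle $(T\mathbb{CP}^m)^{\oplus(\ell-1)}$ has nonzero first Pontryagin class. Hence both hypotheses fail for every invariant metric.
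\end{rem}

Theorem \ref{thm:A} is deduced from an isoperimetric inequality. A measurable set is \emph{saturated} if it is a union of leaves. Writing $P$ for the perimeter, set
\[
I_\F(v)=\inf\{P(E):E\subset M\text{ saturated},\ |E|=v\}.
\]
For a leaf $L$ with second fundamental form $\II$ and mean curvature vector $H=\tr\II$, define
\begin{equation}\label{defS}
S(L)=\frac1{|L|}\int_L\Big(\sum_{i\ne j}\sec(e_i,e_j)+3\sum_{a,i}\sec(f_a,e_i)+3|\II|^2-3|H|^2\Big),
\end{equation}
where $\{f_a\}$ and $\{e_i\}$ are orthonormal bases of the tangent and normal spaces of $L$, and $\sec$ is the sectional curvature of $M$. Let $S_\F$ be the maximum of $S(L)$ over all least leaves. The existence of $A$ and $S_\F$ is checked in Lemma \ref{lem:attained}. If all leaves are points, $S_\F$ is the maximum of the scalar curvature.

\begin{thm}\label{thm:B}
Let $\omega$ be the volume of the unit ball of $\R^N$. As $r\to0$,
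\[
I_\F(A\omega r^N)=NA\omega r^{N-1}\Big(1-\frac{S_\F}{2N(N+2)}\,r^2+o(r^2)\Big).
\]
\end{thm}

The sign of $S_\F$ governs the powers allowed in \eqref{main}. For fixed $p$, let $\Theta(\F)$ be the set of $\theta>0$ such that \eqref{main} holds on $W^{1,p}_\F(M)$ for some $B$. Let $\Theta(\Sp^N)$ be the corresponding set for \eqref{classical} on the round sphere.

\begin{thm}\label{thm:C}
Let $1<p<N$. Then $\Theta(\Sp^N)\subset\Theta(\F)$, with equality if $S_\F>0$. If $S_\F<0$, then $p\in\Theta(\F)$.
\end{thm}

\begin{rem}
The set $\Theta(\Sp^N)$ has been determined by Zhou--Zou \cite{ZZ}, completing results of Druet \cite{D1}, Aubin--Li \cite{AL} and others. For instance, if $p>2$, it equals $(0,2]$ when $N\ge p^2$, and it contains $p$ exactly when $N<3p-2$. We do not use this classification.
\end{rem}

In the limiting case $p=N$ we obtain

\begin{thm}\label{thm:D}
Let $\beta=N(NA\omega)^{1/(N-1)}$. Then
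\[
\sup\Big\{\int_Me^{\beta|u|^{N/(N-1)}}:\ u\in W^{1,N}_\F(M),\ \int_Mu=0,\ \|\nabla u\|_N\le1\Big\}<\infty,
\]
and the supremum is infinite if $\beta$ is replaced by a larger number.
\end{thm}

For $p=2<N$, Theorem \ref{thm:A} shows that there is a smallest number $\al_0$ such that
\begin{equation}\label{second}
\|u\|_q^2\le K(N,2)^2A^{-2/N}\big(\|\nabla u\|_2^2+\al_0\|u\|_2^2\big)\qquad\text{for all }u\in W^{1,2}_\F(M).
\end{equation}

\begin{thm}\label{thm:E}
Let $N\ge4$. Then $\al_0\ge\frac{N-2}{4(N-1)}S_\F$. If this inequality is strict, then equality holds in \eqref{second} for some nonzero $u\in W^{1,2}_\F(M)$. In particular, such an extremal function exists whenever $S_\F\le0$.
\end{thm}

When all leaves are points, the first term in Theorem \ref{thm:B} is due to B\'erard--Meyer \cite{BM} and the second to Druet \cite{D4}; see also Morgan--Johnson \cite{MJ} and Nardulli \cite{Na}. In the same case, Theorem \ref{thm:D} is due to Fontana \cite{Fo} and Theorem \ref{thm:E} to Djadli--Druet \cite{DD}. For groups with a finite orbit we refer to Hebey--Vaugon \cite{HV2}, Hebey \cite{He} and Zhou--Zou \cite[Section 7]{ZZ1}. Faget studied extremal functions in \cite{F3}, in the setting of her hypotheses, and exponential inequalities under symmetry in \cite{F4}. For singular Riemannian foliations, the embedding into $L^q$ appears in Alexandrino--Cavenaghi \cite{AC} and Corro--Fern\'andez--Perales \cite{CFP}. To our knowledge, its best constant had not been determined.

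We now describe the proofs. The functions in question concentrate along least leaves, and these are in general singular points of $M/\F$. The auxiliary group in Remark \ref{rem:faget} serves to replace $M/\F$ locally by a smooth quotient. We use no quotient, and work with sets in a normal slice. If the lower bound in Theorem \ref{thm:B} fails, a minimization produces counterexamples of volume $A\omega r^N$ which lie within distance $O(r)$ of a single leaf. We show that they are asymptotic to tubes of radius $r$ around $k$ dimensional leaves $L_j$, which converge smoothly to a least leaf. The $L_j$ need not be minimal submanifolds. Their mean curvature produces an error of order $r$, while the term we are looking for has order $r^2$. However, a saturated set only sees the component of the mean curvature in those directions in which $L_j$ can be moved as a leaf. This component is $O\big((|L_j|-A)^{1/2}\big)$, so the error is absorbed by the excess volume of $L_j$.

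The other theorems follow from Theorem \ref{thm:B} by truncation and by rearrangement on a space form of dimension $N$. The passage from small volume isoperimetry to a global Sobolev inequality by these two operations was used by Morpurgo--Nardulli--Qin \cite{MNQ}, for $\theta=1$ and without symmetry; see also \cite{ZZ}. To keep the larger powers, we transplant the truncated function, together with the truncation height, to a closed space form.

\begin{notations*}
The following conventions are used below.
\begin{itemize}
\item $T_s(L)=\{z\in M:\dist(z,L)<s\}$ is the tube around a leaf $L$. It is saturated. The normal space of $L$ at $y$ is $\nu_yL$. For leaves, $L_j\to L$ means $\dist(L_j,L)\to0$; the space of leaves is compact for this distance.
\item $\B_s(b)$ is a Euclidean ball and $\B_s=\B_s(0)$. For a Euclidean set $D$ of finite perimeter, $\pa^*D$ is the reduced boundary and $\nu$ the outer unit normal. We write $|\xi\wedge\nu|^2=|\xi|^2-\langle\xi,\nu\rangle^2$. For sets of finite perimeter we refer to \cite{AFP}.
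\item Integrals are taken with respect to the natural volume or area measure. The letters $c,C$ denote positive constants, independent of the index of any sequence under discussion.
\item For $\sigma\in\R$, the function $\Phi_\sigma$ is defined by
\[
\Phi_\sigma(A\omega r^N)=NA\omega r^{N-1}\Big(1-\frac{\sigma r^2}{2N(N+2)}\Big).
\]
On a small interval $[0,v_1]$ it is increasing and concave, and hence subadditive.
\end{itemize}
\end{notations*}

\section{Preliminaries}\label{sec:prelim}

Let $L$ be a leaf. Its codimension lies between $1$ and $N$, because $M$ is connected and is not a leaf. Fix $x\in L$ and put $V=\nu_xL$. Let $\delta>0$ be smaller than half the injectivity radius of $M$, and such that the normal exponential map is a diffeomorphism from the normal vectors of length less than $\delta$ onto $T_\delta(L)$. Let $\pi:T_\delta(L)\to L$ be the nearest point projection. The \emph{slice} of a saturated set $E\subset T_\delta(L)$ is
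\[
D=\{\xi\in\B_\delta\subset V:\exp_x\xi\in E\}.
\]
Apart from equidistance, we need only the following properties of $\F$.

\begin{prop}\label{prop:slice}
(i) Each point of $L$ has a neighborhood $U\subset L$ with a smooth family of linear isometries $\tau_y:V\to\nu_yL$, $y\in U$, such that $\exp_y(\tau_y\xi)$ and $\exp_x\xi$ lie on the same leaf for all $\xi\in\B_\delta$.

(ii) There is a linear subspace $V_0\subset V$ such that, for $\xi\in\B_\delta$, the slice of the leaf through $\exp_x\xi$ is $\{\xi\}$ if and only if $\xi\in V_0$.

(iii) If the slice $D$ of a saturated set $E\Subset T_\delta(L)$ has finite perimeter, then $\int_D\xi$ and $\int_{\pa^*D}\xi$ belong to $V_0$.
\end{prop}

\begin{proof}
In case (a), choose $s(y)\in G$ depending smoothly on $y\in U$ with $s(y)x=y$, and let $\tau_y$ be the differential of $s(y)$. The slices of the orbits are the orbits of the isotropy group $G_x$ in $V$, so $V_0$ is the space of vectors fixed by $G_x$. Since $D$ is $G_x$ invariant, so are the two vectors in (iii). Case (b) is treated in the Appendix.
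\end{proof}

By (i), in the coordinates $(y,\xi)\mapsto\exp_y(\tau_y\xi)$ a saturated set is the product of $U$ with its slice.

\begin{lem}\label{lem:parallel}
For $\eta\in V_0$, the formula $X_\eta(y)=\tau_y\eta$ defines a smooth normal field on $L$, linear in $\eta$. The sets
\[
L_\eta=\{\exp_yX_\eta(y):y\in L\},\qquad\eta\in V_0\cap\B_\delta,
\]
are exactly the leaves in $T_\delta(L)$ on which $\pi$ is injective. Moreover,
\begin{equation}\label{dist}
\dist(\exp_x\xi,L_\eta)=(1+o(1))|\xi-\eta|\qquad\text{as }(\xi,\eta)\to0\text{ in }V\times V_0.
\end{equation}
\end{lem}

\begin{proof}
By the product description, $\pi$ is injective on a leaf if and only if the slice of that leaf is a single point $\eta$, which then lies in $V_0$. In this case $\exp_y(\tau_y\eta)$ is the only point of the leaf above $y$, so $\tau_y\eta$ does not depend on the choice of $\tau_y$. This proves the first two assertions.

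The upper bound in \eqref{dist} holds because $\exp_x\eta\in L_\eta$. For the lower bound, consider $\varphi(\exp_y\zeta)=|\zeta-X_\eta(y)|$, which vanishes on $L_\eta$. For the metric on $\nu L$ defined by the normal connection, $|\nabla\varphi|\le1+C|\eta|$. This metric agrees with the pullback of $g$ along the zero section. Hence $|\nabla\varphi|_g\le1+o(1)$ along a shortest geodesic from $\exp_x\xi$ to $L_\eta$.
\end{proof}

\begin{lem}\label{lem:attained}
The infimum of the volumes of the $k$ dimensional leaves is attained, and so is the supremum of $S(L)$ over the least leaves.
\end{lem}

\begin{proof}
Let $L_j\to L$ with $\dim L_j=k$. The product description shows that $\dim L=k$ and that $\pi:L_j\to L$ is a covering, whose degree $d_j$ is the cardinality of the slice of $L_j$. Since $|\ud\pi|\le1+o(1)$ on $L_j$, we have $|L_j|\ge(1-o(1))d_j|L|$. Applied to a minimizing sequence, this gives the first assertion. If the $L_j$ are least leaves, it shows that $L$ is a least leaf and that $d_j=1$ for large $j$. Then $L_j=L_{\eta_j}$ with $\eta_j\to0$, so $L_j\to L$ smoothly and $S(L_j)\to S(L)$.
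\end{proof}

The expansion in the next lemma is the classical one for tubes; see Gray--Vanhecke \cite{GV}.

\begin{lem}\label{lem:slicing}
There is a positive function $W$ on $\B_\delta\subset V$ with the following properties. If $E\Subset T_\delta(L)$ is saturated and has finite perimeter, then its slice $D$ has finite perimeter, and
\begin{equation}\label{slicing}
|E|=|L|\int_DW,\qquad P(E)\ge|L|\int_{\pa^*D}\big(1-C|\xi\wedge\nu|^2\big)W.
\end{equation}
Furthermore,
\begin{equation}\label{W}
W(\xi)=1-\langle h,\xi\rangle+Q(\xi)+O(|\xi|^3),
\end{equation}
where $h\in V$, $Q$ is a quadratic form, and
\begin{equation}\label{hQ}
\tr Q=-\frac{S(L)}6,\qquad|L|\,\langle h,\eta\rangle=-\frac{\ud}{\ud t}\Big|_{t=0}|L_{t\eta}|\quad\text{for }\eta\in V_0.
\end{equation}
The constants, as well as $h$ and $Q$, are bounded in terms of $(M,g)$ and $\max_L|\II|$.
\end{lem}

\begin{proof}
Let $J(y,\zeta)$ be the Jacobian of the normal exponential map at $\zeta\in\nu_yL$. Let $\II_\zeta$ be the shape operator and $R_\zeta=R(\cdot,\zeta)\zeta$. In a parallel frame along $t\mapsto\exp_y(t\zeta)$, the Jacobi equation shows that the columns of the differential are
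\[
f_a-\II_\zeta f_a-\tfrac12R_\zeta f_a+O(|\zeta|^3),\qquad e_i-\tfrac16R_\zeta e_i+O(|\zeta|^3).
\]
Therefore
\[
J=1-\langle H,\zeta\rangle+\frac12\big(\langle H,\zeta\rangle^2-|\II_\zeta|^2\big)-\frac12\sum_a\langle R_\zeta f_a,f_a\rangle-\frac16\sum_i\langle R_\zeta e_i,e_i\rangle+O(|\zeta|^3).
\]
Divide $L$ into finitely many Borel sets, each contained in a set $U$ as in Proposition \ref{prop:slice}(i). This fixes $\tau_y$ for every $y$. Put
\[
W(\xi)=\frac1{|L|}\int_LJ(y,\tau_y\xi)\,\ud y.
\]
The formula for $|E|$ and \eqref{W} follow. So does \eqref{hQ}, by \eqref{defS} and the first variation of volume.

Since $E$ is locally $U\times D$, the set $D$ has finite perimeter. The perimeter measure of $E$ has density $J|\nu|_g$ on $U\times\pa^*D$, where $|\nu|_g$ is the length of the covector $\langle\nu,\ud\xi\rangle$. Restricting a covector to the fiber $\{y\}\times\B_\delta$ does not increase its length. The induced metric $\gamma$ of the fiber is the restriction of $\exp_y^*g$ to $\nu_yL$. Thus $|\gamma-\mathrm{Id}|\le C|\xi|^2$, and $\gamma\xi=\xi$ by the Gauss lemma. The symmetric matrix $\gamma^{-1}-\mathrm{Id}$ therefore annihilates $\xi$, and
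\[
|\nu|_g^2\ge\langle\gamma^{-1}\nu,\nu\rangle\ge1-C|\xi\wedge\nu|^2.
\]
Integration in $y$ completes the proof.
\end{proof}

For a quadratic form $Q$ on $\R^N$,
\begin{equation}\label{quad}
\int_{\B_1}Q=\frac{\omega\tr Q}{N+2},\qquad\int_{\pa\B_1}Q=\omega\tr Q.
\end{equation}
Hence, for a least leaf $L$,
\[
|T_s(L)|=A\omega s^N\Big(1-\frac{S(L)s^2}{6(N+2)}+O(s^3)\Big),\quad
P(T_s(L))=NA\omega s^{N-1}\Big(1-\frac{S(L)s^2}{6N}+O(s^3)\Big).
\]
Eliminating $s$ from the main terms, we get
\begin{equation}\label{tube}
P(T_s(L))=\Phi_{S(L)}\big(|T_s(L)|\big)\,(1+O(s^3)).
\end{equation}

We will cut sets along tubes. Let $E$ have finite perimeter, let $\Lambda$ be any leaf, and put $m(s)=|E\cap T_s(\Lambda)|$. At every $s>0$ where $m$ is differentiable,
\begin{equation}\label{cut}
P(E\cap T_s(\Lambda))+P(E\setminus T_s(\Lambda))\le P(E)+2m'(s).
\end{equation}
Indeed, let $\chi$ be the function of $\dist(\cdot,\Lambda)$ which decreases linearly from $1$ to $0$ on $[s,s+\va]$. The total variations of $\chi1_E$ and $(1-\chi)1_E$ add up to at most $P(E)+2(m(s+\va)-m(s))/\va$, and we let $\va\to0$.

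\begin{lem}\label{lem:rough}
Every saturated set $E$ of sufficiently small volume satisfies $P(E)\ge c|E|^{1-1/N}$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many tubes $T_{\delta_i}(L_i)$, so thin that Lemma \ref{lem:slicing} applies on $T_{3\delta_i}(L_i)$ with both integrands in \eqref{slicing} between $\frac12$ and $2$. For some $i$ we have $|E\cap T_{\delta_i}(L_i)|\ge c|E|$. By \eqref{cut}, there is $s\in(\delta_i,2\delta_i)$ such that $P(E\cap T_s(L_i))\le P(E)+C|E|$. Let $d\le N$ be the codimension of $L_i$. By \eqref{slicing} and the isoperimetric inequality in $\R^d$, we have $P(E\cap T_s(L_i))\ge c|E|^{1-1/d}\ge c|E|^{1-1/N}$. For small $|E|$ the term $C|E|$ is absorbed.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

Fix $\sigma\in\R$. In this section we suppose that
\begin{equation}\label{contra}
\text{there are saturated sets $F$ of arbitrarily small volume with }P(F)<\Phi_\sigma(|F|),
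\end{equation}
and we describe a well chosen sequence of such sets. The first step is a density estimate of the usual kind for almost minimizers of the perimeter, with tubes in place of balls.

\begin{prop}\label{prop:diam}
There are saturated sets $E_j$, leaves $\Lambda_j$ and positive numbers $r_j\to0$ such that
\begin{equation}\label{Ej}
|E_j|=A\omega r_j^N,\qquad P(E_j)<\Phi_\sigma(|E_j|),\qquad E_j\subset T_{Cr_j}(\Lambda_j).
\end{equation}
\end{prop}

\begin{proof}
Take $F$ as in \eqref{contra}, and minimize $P(E)-\Phi_\sigma(|E|)$ among saturated sets with $|E|\le|F|$. An $L^1$ limit of saturated sets agrees almost everywhere with the upper limit of a subsequence, which is saturated. So a minimizer $E$ exists, by compactness in $BV$ and lower semicontinuity. The minimum is negative, and hence $v:=|E|>0$. Write $v=A\omega r^N$. The constants below do not depend on $F$.

Let $Z$ be the union of the leaves $\Lambda$ such that $m(s)=|E\cap T_s(\Lambda)|$ is positive for all $s>0$. Then $|E\setminus Z|=0$. Fix a leaf $\Lambda\subset Z$. By minimality and the concavity of $\Phi_\sigma$,
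\[
P(E)-P(E\setminus T_s(\Lambda))\le\Phi_\sigma(v)-\Phi_\sigma(v-m)\le\frac{\Phi_\sigma(v)}v\,m\le\frac{Cm}r.
\]
Together with \eqref{cut} and Lemma \ref{lem:rough}, this gives $cm^{1-1/N}\le2m'+Cm/r$. So the nondecreasing function $y=m^{1/N}$ satisfies $2Ny'\ge c-Cy/r$ almost everywhere. Either $y(r)\ge cr/(2C)$, or $y'\ge c/(4N)$ almost everywhere on $(0,r)$. In both cases, with a new constant,
\begin{equation}\label{density}
|E\cap T_r(\Lambda)|\ge cr^N.
\end{equation}

Choose a maximal family of leaves in $Z$ at mutual distances at least $2r$. By \eqref{density} it has at most $C$ members, and the tubes of radius $2r$ around them cover $Z$. Join two members if their distance is at most $5r$. The components of this graph divide $E$, up to a null set, into saturated pieces at mutual distances at least $r$. Each piece has volume at least $cr^N$ and lies in a tube of radius $Cr$. The perimeters of the pieces add up to $P(E)$, and $\Phi_\sigma$ is subadditive. Hence one piece $E'$ satisfies $P(E')<\Phi_\sigma(|E'|)$. Letting $|F|\to0$, we obtain the required sequence.
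\end{proof}

The leaves $\Lambda_j$ may have dimension larger than $k$ and unbounded curvature. We next replace them by better ones.

\begin{prop}\label{prop:center}
After passing to a subsequence, there are a least leaf $L$ and leaves $L_j=L_{\eta_j}$ with $\eta_j\to0$, such that
\begin{equation}\label{center}
E_j\subset T_{Cr_j}(L_j),\qquad|E_j\setminus T_{(1+o(1))r_j}(L_j)|=o(r_j^N).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\Lambda_j\to L$. Let $d$ be the codimension of $L$, and let $D_j$ be the slice of $E_j$ at a point $x\in L$. Since $D_j\subset\B_{o(1)}$, Lemma \ref{lem:slicing} gives
\[
|E_j|=(|L|+o(1))|D_j|,\qquad P(E_j)\ge(|L|+o(1))P(D_j).
\]
If $\omega_d$ is the volume of the unit ball of $\R^d$, the Euclidean isoperimetric inequality and \eqref{Ej} yield
\[
d\,(|L|\omega_d)^{1/d}|E_j|^{1-1/d}\le(1+o(1))N(A\omega)^{1/N}|E_j|^{1-1/N}.
\]
As $|E_j|\to0$, this forces $d=N$ and then $|L|\le A$. So $L$ is a least leaf. Moreover, $|D_j|=(1+o(1))\omega r_j^N$ and $P(D_j)\le(1+o(1))N\omega r_j^{N-1}$. By the stability of the isoperimetric inequality \cite{FMP}, there are points $b_j\in V$ with
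\begin{equation}\label{ball}
|D_j\triangle\B_{r_j}(b_j)|=o(r_j^N).
\end{equation}

Let $\eta_j$ be the barycenter of $D_j$. Then $\eta_j\to0$, and $\eta_j\in V_0$ by Proposition \ref{prop:slice}(iii). Put $L_j=L_{\eta_j}$ and $R_j=\dist(\Lambda_j,L_j)$. By equidistance, $\dist(\cdot,L_j)=R_j+O(r_j)$ on $E_j$. Hence \eqref{dist} gives
\begin{equation}\label{annulus}
\tfrac12R_j-Cr_j\le|\xi-\eta_j|\le2R_j+Cr_j
\end{equation}
for all $\xi\in D_j$. Since $D_j$ meets $\B_{r_j}(b_j)$, the same bounds hold on this ball, with a larger $C$. By \eqref{ball},
\[
0=\int_{D_j}(\xi-\eta_j)=\omega r_j^N(b_j-\eta_j)+o(r_j^N)(R_j+r_j).
\]
Thus $|b_j-\eta_j|=o(R_j+r_j)$. The lower bound in \eqref{annulus} at $\xi=b_j$ now shows that $R_j=O(r_j)$, and therefore $|b_j-\eta_j|=o(r_j)$. The first assertion in \eqref{center} follows from $R_j=O(r_j)$, and the second from \eqref{ball} and \eqref{dist}.
\end{proof}

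The leaves $L_j$ converge smoothly to $L$. So the results of Section \ref{sec:prelim} apply to $L_j$, at the point $x_j=\exp_x\eta_j$, with a radius $\delta$ independent of $j$, and the constants in Lemma \ref{lem:slicing} are uniform. Denote the corresponding objects by $V^j,V_0^j,W_j,h_j,Q_j$, and identify $V^j$ isometrically with $\R^N$. Since $L_j$ has dimension $k$, we can write
\[
|L_j|=A(1+\va_j^2),\qquad0\le\va_j\to0.
\]

\begin{lem}\label{lem:H}
For all $\zeta\in V_0^j$ we have $|\langle h_j,\zeta\rangle|\le C\va_j|\zeta|$.
\end{lem}

\begin{proof}
The function $a(\eta)=|L_\eta|$ is smooth near $0$ in $V_0$, and $a\ge A=a(0)$. In particular $\nabla a(\eta_j)\to0$. If $C_0>0$ bounds the Hessian of $a$ near $0$, then for large $j$
\[
A\le a\big(\eta_j-C_0^{-1}\nabla a(\eta_j)\big)\le a(\eta_j)-\frac{|\nabla a(\eta_j)|^2}{2C_0}.
\]
This is Glaeser's inequality, and it gives $|\nabla a(\eta_j)|\le C\va_j$.

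Fix a large $j$ and $\zeta\in V_0^j$. The projection onto $L$ restricts to a diffeomorphism on $L_j$, and hence on the leaf $(L_j)_{t\zeta}$ for small $t$. By Lemma \ref{lem:parallel}, this leaf equals $L_{\eta(t)}$ for some $\eta(t)\in V_0$. Its distance from $L_j$ is $|t\zeta|$, so $|\eta(t)-\eta_j|\le2|t\zeta|$ by \eqref{dist}. By \eqref{hQ},
\[
|L_j|\,|\langle h_j,\zeta\rangle|=\lim_{t\to0}\frac{|a(\eta(t))-a(\eta_j)|}{|t|}\le2|\nabla a(\eta_j)|\,|\zeta|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:expansion}
As $j\to\infty$,
\[
\frac{P(E_j)}{NA\omega r_j^{N-1}}\ge1+\frac{\va_j^2}N-\frac{S(L)}{2N(N+2)}\,r_j^2+o(\va_j^2+r_j^2).
\]
\end{prop}

\begin{proof}
Let $r_j\Omega_j\subset V^j$ be the slice of $E_j$ with respect to $L_j$. By \eqref{center}, \eqref{Ej} and \eqref{slicing}, the sets $\Omega_j$ lie in a fixed ball, converge to $\B_1$ in $L^1$, and satisfy $P(\Omega_j)\le N\omega+o(1)$. Thus $P(\Omega_j)\to P(\B_1)$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP},
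\begin{equation}\label{resh}
\int_{\pa^*\Omega_j}f(\xi,\nu)\to\int_{\pa\B_1}f(\xi,\xi)\qquad\text{for every continuous }f.
\end{equation}
In particular, $\int_{\pa^*\Omega_j}|\xi\wedge\nu|^2\to0$.

Put $\rho_j=\va_j^2+r_j^2$. The vectors $\int_{\Omega_j}\xi$ and $\int_{\pa^*\Omega_j}\xi$ tend to zero, and they belong to $V_0^j$ by Proposition \ref{prop:slice}(iii). So Lemma \ref{lem:H} gives
\[
r_j\Big|\int_{\Omega_j}\langle h_j,\xi\rangle\Big|+r_j\Big|\int_{\pa^*\Omega_j}\langle h_j,\xi\rangle\Big|\le o(1)\,\va_jr_j=o(\rho_j).
\]
The forms $Q_j$ are bounded and $\tr Q_j\to-S(L)/6$. Inserting \eqref{W} in \eqref{slicing}, and using \eqref{resh} and \eqref{quad}, we obtain
\begin{align*}
1&=(1+\va_j^2)\Big(\frac{|\Omega_j|}\omega-\frac{S(L)r_j^2}{6(N+2)}+o(\rho_j)\Big),\\
\frac{P(E_j)}{NA\omega r_j^{N-1}}&\ge(1+\va_j^2)\Big(\frac{P(\Omega_j)}{N\omega}-\frac{S(L)r_j^2}{6N}+o(\rho_j)\Big).
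\end{align*}
The Euclidean isoperimetric inequality says that $P(\Omega_j)/(N\omega)\ge(|\Omega_j|/\omega)^{1-1/N}$. Substituting $|\Omega_j|$ from the first line, we find
\[
\frac{P(E_j)}{NA\omega r_j^{N-1}}\ge(1+\va_j^2)^{1/N}+\Big(\frac{N-1}{6N(N+2)}-\frac1{6N}\Big)S(L)r_j^2+o(\rho_j),
\]
which is the assertion.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The upper bound is \eqref{tube}, for a least leaf with $S(L)=S_\F$. For the lower bound, let $\sigma>S_\F$ and suppose that \eqref{contra} holds. By \eqref{Ej} and Proposition \ref{prop:expansion},
\[
\frac{\va_j^2}N+\frac{\sigma-S(L)}{2N(N+2)}\,r_j^2\le o(\va_j^2+r_j^2).
\]
This is impossible, since $L$ is a least leaf and so $S(L)\le S_\F<\sigma$. Hence, for each $\sigma>S_\F$, we have $I_\F(v)\ge\Phi_\sigma(v)$ for all small $v$.
\end{proof}

Let $\mathbb M_\kappa$ be the simply connected space form of dimension $N$ and curvature $\kappa$. Theorem \ref{thm:B} and \eqref{tube} give P\'olya--Szeg\H o inequalities between $(M,\F)$ and $\mathbb M_\kappa$, one in each direction.

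\begin{lem}\label{lem:PS}
Let $1\le p<\infty$ and $\kappa\in\R$. Let $v_0>0$ be sufficiently small, and let $\B\subset\mathbb M_\kappa$ be a geodesic ball with $A|\B|=v_0$.

(i) Suppose that $N(N-1)\kappa>S_\F$. If $0\le w\in W^{1,p}_\F(M)$ and $|\{w>0\}|\le v_0$, there is a nonnegative radial function $w^*\in W_0^{1,p}(\B)$ such that
\[
A|\{w^*>t\}|=|\{w>t\}|\quad\text{for all }t\ge0,\qquad A\int_\B|\nabla w^*|^p\le\int_M|\nabla w|^p.
\]

(ii) Suppose that $N(N-1)\kappa<S_\F$. If $0\le f\in W^{1,p}(\mathbb M_\kappa)$ and $A|\{f>0\}|\le v_0$, there is a nonnegative function $f^\flat\in W^{1,p}_\F(M)$ such that
\[
|\{f^\flat>t\}|=A|\{f>t\}|\quad\text{for all }t\ge0,\qquad\int_M|\nabla f^\flat|^p\le A\int_{\mathbb M_\kappa}|\nabla f|^p.
\]

(iii) For any $\kappa$, both conclusions hold if the right hand sides of the gradient inequalities are multiplied by a factor which tends to $1$ as $v_0\to0$.
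\end{lem}

\begin{proof}
Let $\Psi(v)$ be $A$ times the perimeter of a geodesic ball of volume $v/A$ in $\mathbb M_\kappa$. It is increasing for small $v$. The computation leading to \eqref{tube}, applied to a point of $\mathbb M_\kappa$, gives $\Psi(v)=\Phi_{N(N-1)\kappa}(v)(1+O(v^{3/N}))$.

In case (i), Theorem \ref{thm:B} shows that $I_\F\ge\Psi$ on $(0,2v_0]$. Let $\hat w(s)=\inf\{t\ge0:|\{w>t\}|\le s\}$, which vanishes for $s\ge v_0$. For $0<a<b\le2v_0$, the set $Y_{a,b}=\{\hat w(b)<w<\hat w(a)\}$ has measure at most $b-a$. For $\hat w(b)<t<\hat w(a)$, the set $\{w>t\}$ is saturated and has measure in $[a,b]$. By the coarea formula and H\"older's inequality,
\[
\Psi(a)\big(\hat w(a)-\hat w(b)\big)\le\int_{Y_{a,b}}|\nabla w|\le(b-a)^{1-1/p}\Big(\int_{Y_{a,b}}|\nabla w|^p\Big)^{1/p}.
\]
Disjoint intervals give disjoint sets $Y_{a,b}$. So the first inequality shows that $\hat w$ is locally absolutely continuous. Summing over finer and finer partitions, we get
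\[
\int_0^{v_0}\Psi^p|\hat w'|^p\le\int_M|\nabla w|^p.
\]
Define $w^*$ to be $\hat w(s)$ on the boundary of the ball of volume $s/A$ concentric with $\B$. The left hand side is then $A\int|\nabla w^*|^p$.

In case (ii), choose a least leaf with $S(L)=S_\F$. By \eqref{tube}, $P(T_s(L))\le\Psi(|T_s(L)|)$ for small $s$. Repeat the argument with the two spaces exchanged, using the isoperimetric inequality of $\mathbb M_\kappa$ and taking the tubes $T_s(L)$ as superlevel sets of $f^\flat$. Finally, (iii) holds because all the profiles involved are asymptotic to $\Phi_0$ as $v\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
Let $X$ be a round sphere or a flat torus, of dimension $N$ and curvature $\kappa$, with $N(N-1)\kappa>S_\F$. We claim that \eqref{classical} on $X$ implies \eqref{main}, with the same $p$ and $\theta$.

Take $v_0<|M|$ so small that Lemma \ref{lem:PS}(i) applies and $\B$ embeds isometrically in $X$, with $|\B|<|X|$. Fix $\lambda\ge1$ such that $A\lambda^q|X\setminus\B|\ge|M|$. Let $u\in W^{1,p}_\F(M)$. We may assume that $u\ge0$. Put
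\begin{equation}\label{trunc}
t=\inf\{s\ge0:|\{u>s\}|\le v_0\},\qquad w=(u-t)_+.
\end{equation}
Then $|\{w>0\}|\le v_0\le|\{u\ge t\}|$, and in particular
\begin{equation}\label{tbound}
t\le v_0^{-1}\|u\|_1.
\end{equation}
Extend $w^*$ by zero, and consider the function $f=w^*+\lambda t$ on $X$. We have
\[
\int_Mu^q\le\int_{\{w>0\}}(w+t)^q+t^q|M|\le A\int_Xf^q,\qquad A\int_X|\nabla f|^p\le\int_M|\nabla u|^p,
\]
and $\|f\|_p\le C\|u\|_p$ by \eqref{tbound}. Applying \eqref{classical} to $f$, we obtain
\[
\|u\|_q^\theta\le A^{\theta/q}\|f\|_q^\theta\le K(N,p)^\theta A^{\theta/q-\theta/p}\|\nabla u\|_p^\theta+C\|u\|_p^\theta.
\]
Since $1/q-1/p=-1/N$, the claim follows.

The validity of \eqref{classical} on a sphere does not depend on its radius. Taking $\kappa$ large, we get $\Theta(\Sp^N)\subset\Theta(\F)$ for $1\le p<N$. As \eqref{classical} holds with $\theta=\min\{p,2\}$, this proves \eqref{main}. If $S_\F<0$, we may take for $X$ a flat torus. There \eqref{classical} holds with $\theta=p$ for every $1<p<N$, by Druet \cite{D1}. So $p\in\Theta(\F)$.

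Suppose that $S_\F>0$, and let $X$ be a sphere with $0<N(N-1)\kappa<S_\F$. Fix $v_0<\min\{|M|,A|X|\}$ as in Lemma \ref{lem:PS}(ii), and $\lambda\ge1$ with $\lambda^q(|M|-v_0)\ge A|X|$. Given $0\le f\in W^{1,p}(X)$, choose $t\ge0$ with $A|\{f>t\}|\le v_0\le A|\{f\ge t\}|$, and put $u=((f-t)_+)^\flat+\lambda t$. As before,
\[
A\int_Xf^q\le\int_Mu^q,\qquad\int_M|\nabla u|^p\le A\int_X|\nabla f|^p,\qquad\|u\|_p\le C\|f\|_p.
\]
Thus \eqref{main} implies \eqref{classical} on $X$, and $\Theta(\F)=\Theta(\Sp^N)$.

It remains to see that the constant is optimal. Let $0\le f\in C_c^\infty(\R^N)$ and $f_s=s^{1-N/p}f(\cdot/s)$. By Lemma \ref{lem:PS}(iii) with $\kappa=0$, as $s\to0$,
\[
\|f_s^\flat\|_q=A^{1/q}\|f\|_q,\qquad\|\nabla f_s^\flat\|_p\le(A^{1/p}+o(1))\|\nabla f\|_p,\qquad\|f_s^\flat\|_p\to0.
\]
A smaller constant in \eqref{main} would therefore contradict the definition of $K(N,p)$.
\end{proof}

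\begin{proof}[Proof of Theorem \ref{thm:D}]
Write $N'=N/(N-1)$. Fix $\kappa$ and $v_0<|M|$ as in Lemma \ref{lem:PS}(i). The ball $\B$ is conformal to a Euclidean ball, with a bounded conformal factor, and $\int|\nabla f|^N$ is conformally invariant. So Moser's inequality \cite{Mo} bounds $\int_\B\exp\big(N(N\omega)^{1/(N-1)}|f|^{N'}\big)$ for $f\in W_0^{1,N}(\B)$ with $\|\nabla f\|_N\le1$. Applying it to $A^{1/N}w^*$, we find
\begin{equation}\label{smallMT}
\int_Me^{\beta w^{N'}}\le C\qquad\text{if }0\le w\in W^{1,N}_\F(M),\ |\{w>0\}|\le v_0,\ \|\nabla w\|_N\le1.
\end{equation}

Let $u$ be as in the theorem. It suffices to bound $\int\exp(\beta u_+^{N'})$. Define $t$ and $w$ by \eqref{trunc}. If $t=0$, we apply \eqref{smallMT}. Suppose that $t>0$, and let $\gamma=\int|\nabla(t-u)_+|^N$. The function $(t-u)_+$ vanishes on a set of measure at least $v_0$. By Poincar\'e's inequality,
\[
t|M|=\int_M(t-u)\le\int_M(t-u)_+\le C\gamma^{1/N}.
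\]
Also $\int|\nabla w|^N\le1-\gamma$. If $\gamma=1$, then $w=0$ and $u\le t\le C$. Otherwise $0<\gamma<1$, and by convexity
\[
u_+^{N'}\le(w+t)^{N'}\le(1-\gamma)^{1-N'}w^{N'}+\gamma^{1-N'}t^{N'}\le\big((1-\gamma)^{-1/N}w\big)^{N'}+C.
\]
The bound follows from \eqref{smallMT}.

For sharpness we use Moser's functions. Let $L$ be a least leaf, fix a small $\rho>0$, and put $f_\ell=\min\{\ell,\log_+(\rho/\dist(\cdot,L))\}$. As $\ell\to\infty$, the mean of $f_\ell$ stays bounded, $\int|\nabla f_\ell|^N\le(1+C\rho^2)NA\omega\ell$, and $f_\ell=\ell$ on a set of measure at least $c\rho^Ne^{-N\ell}$. Subtracting the mean and normalizing, we see that the supremum is infinite for every exponent larger than $(1+C\rho^2)^{1/(N-1)}\beta$. Now let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Write $K=K(N,2)A^{-1/N}$, $c_\kappa=N(N-2)\kappa/4$ and $\mathcal E_\al(u)=\|\nabla u\|_2^2+\al\|u\|_2^2$. Constant functions show that $\al_0>0$.

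Let $N(N-1)\kappa<S_\F$. By \eqref{second} and Lemma \ref{lem:PS}(ii), $\|f\|_q^2\le K(N,2)^2\mathcal E_{\al_0}(f)$ for all $f$ supported in a small ball of $\mathbb M_\kappa$. For $N\ge4$, Aubin's test functions show that this requires $\al_0\ge c_\kappa$; see \cite[Proposition 5.1]{He}. This proves the lower bound for $\al_0$. We now assume that there is no extremal function, and prove the opposite inequality.

\medskip
\noindent\textbf{Step 1.} We construct a concentrating sequence, as in \cite{DD}. Suppose that $\|u_j\|_q=1$ and $u_j\rightharpoonup u$ in $W^{1,2}_\F(M)$. Along a subsequence, let $\ell=\lim\|\nabla(u_j-u)\|_2^2$. The Brezis--Lieb lemma \cite{BL} and \eqref{second} give
\begin{equation}\label{BL}
1\le\|u\|_q^2+K^2\ell,\qquad\mathcal E_\al(u_j)\to\mathcal E_\al(u)+\ell.
\end{equation}
For $0<\al<\al_0$, let $\mu_\al$ be the infimum of $\mathcal E_\al$ over the basic functions with $\|u\|_q=1$. Then $0<\mu_\al<K^{-2}$. For a minimizing sequence, \eqref{BL} gives $1\le1+(K^2-\mu_\al^{-1})\ell$, so $\ell=0$. Hence there is a minimizer $u_\al\ge0$. Varying it by constants, we get
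\begin{equation}\label{EL}
\al\int_Mu_\al=\mu_\al\int_Mu_\al^{q-1}.
\end{equation}
Let $\al\uparrow\al_0$ along a sequence for which $u_\al\rightharpoonup u$. Then $K^2(\mathcal E_{\al_0}(u)+\ell)\le1\le\|u\|_q^2+K^2\ell$. So $u$ gives equality in \eqref{second}, and by assumption $u=0$. Thus $\|u_\al\|_2\to0$.

\medskip
\noindent\textbf{Step 2.} We show that
\begin{equation}\label{small}
\int_Mu_\al^{q-1}=o(\|u_\al\|_2).
\end{equation}
If $N\ge6$, then $1<q-1\le2$ and the integral is at most $C\|u_\al\|_2^{q-1}$. If $N=5$, interpolation between $L^2$ and $L^q$ bounds it by $\|u_\al\|_2^{3/2}$.

Let $N=4$, so that $q=4$. Put $z_\al=(u_\al-1)_+$. Then $|\{z_\al>0\}|\to0$, $\|z_\al\|_4\to1$ and $\|\nabla z_\al\|_2\le K^{-1}$. By Lemma \ref{lem:PS}(iii) with $\kappa=0$, the functions $z_\al^*$ form an optimizing sequence for the Sobolev inequality in $\R^4$. So do $f_\al=s_\al z_\al^*(s_\al\,\cdot)$, where $s_\al=\|z_\al^*\|_2$. These are radial and satisfy $\|f_\al\|_2=1$, so they are bounded in $W^{1,2}(\R^4)$. By the Euclidean version of \eqref{BL}, a weak limit is either zero or an Aubin--Talenti function. The latter is not in $L^2(\R^4)$, so $f_\al\rightharpoonup0$. The radial functions of $W^{1,2}(\R^4)$ embed compactly in $L^3(\R^4)$, by Strauss \cite{St}. Hence $s_\al^{-1}\int(z_\al^*)^3=\int f_\al^3\to0$, that is, $\int z_\al^3=o(\|z_\al\|_2)$. Since $u_\al^3\le4z_\al^3+4u_\al^2$, we obtain \eqref{small}.

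\medskip
\noindent\textbf{Step 3.} Let $N(N-1)\kappa>S_\F$, and fix $v_0<|M|$ as in Lemma \ref{lem:PS}(i). Define $t_\al$ and $w_\al$ from $u_\al$ by \eqref{trunc}. By \eqref{tbound}, \eqref{EL} and \eqref{small}, $t_\al=o(\|u_\al\|_2)$. Therefore $\|w_\al\|_2=(1+o(1))\|u_\al\|_2$, and
\[
\|w_\al\|_q^2\ge\int_Mw_\al^q\ge1-qt_\al\int_Mu_\al^{q-1}=1-o(\|u_\al\|_2^2).
\]
As $\B$ is conformal to a Euclidean ball, the covariance of the conformal Laplacian gives $\|f\|_q^2\le K(N,2)^2\mathcal E_{c_\kappa}(f)$ for $f\in W_0^{1,2}(\B)$. Applying this to $w_\al^*$, we get
\[
1-o(\|u_\al\|_2^2)\le K^2\mathcal E_{c_\kappa}(w_\al)\le K^2\mu_\al+K^2(c_\kappa-\al+o(1))\|u_\al\|_2^2.
\]
Since $K^2\mu_\al<1$, it follows that $\al_0\le c_\kappa$. Letting $N(N-1)\kappa\downarrow S_\F$, we conclude that $\al_0\le\frac{N-2}{4(N-1)}S_\F$.
\end{proof}

\appendix
\section{Appendix}

We prove Proposition \ref{prop:slice} for a singular Riemannian foliation with closed leaves.

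\subsection{Slices and averaging}

We use two known results. The first is the slice theorem of Mendes--Radeschi \cite[Theorem A and Section 3]{MR}, which builds on Molino \cite{Mol}. The slices of the leaves near $L$ extend by homotheties to a partition $\F^x$ of $V$. The connected components of its members form a singular Riemannian foliation $\F^x_0$ of the Euclidean space $V$, which has compact leaves and has $\{0\}$ as a leaf. The group $\Gamma\subset O(V)$ of isometries which map each member of $\F^x$ to itself acts transitively on the components of each member. Finally, $\nu L$ has smooth local trivializations by linear isometries $\tau_y$ such that $\exp_y(s\tau_y\xi)$ and $\exp_x(s\xi)$ lie on the same leaf for all $s$ and $\xi$. By the homothetic transformation lemma and equifocality (see \cite[Section 2]{MR}), the members of $\F^x$ are the slices of the leaves on the whole ball $\B_\delta$.

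The second is due to Lytchak--Radeschi \cite{LR}. Let $\Av$ be the operator which averages a function on $V$ over the leaves of $\F^x_0$. Then $\Av$ is the orthogonal projection of $L^2(V)$ onto the $\F^x_0$ basic functions. It preserves smoothness, and it maps homogeneous polynomials to homogeneous polynomials of the same degree.

\subsection{Proof of Proposition \ref{prop:slice} in case (b)}

Part (i) is contained in the slice theorem.

For (ii), let $V_1$ be the subspace of those $a\in V$ for which $\langle a,\cdot\rangle$ is $\F^x_0$ basic. Since $|\xi|^2$ is basic, $a\in V_1$ if and only if $|\xi-a|^2$ is basic. By equidistance, this holds if and only if $\{a\}$ is a leaf of $\F^x_0$. Hence $\{a\}$ is a member of $\F^x$ exactly when $a$ belongs to
\[
V_0:=\{a\in V_1:a\text{ is fixed by }\Gamma\}.
\]

For (iii), let $a\perp V_1$. The function $\Av\langle a,\cdot\rangle$ is linear and basic, so it is orthogonal to $\langle a,\cdot\rangle$ in $L^2(\B_1)$. Being the orthogonal projection of that function, it vanishes. Consequently,
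\begin{equation}\label{moment}
\int_V\xi f(\xi)\,\ud\xi\in V_0
\end{equation}
whenever $f$ is bounded, rapidly decaying, $\F^x_0$ basic and $\Gamma$ invariant. Taking $f=1_D$, we get $\int_D\xi\in V_0$.

To treat the boundary, we regularize $1_D$. The operator $\Av$ commutes with multiplication by radial functions, so it is also self-adjoint for the standard Gaussian measure $\mathrm g$. It preserves the polynomials of degree at most $d$, for every $d$. Therefore it preserves each space of Hermite polynomials, and commutes with the Ornstein--Uhlenbeck semigroup. So the smooth functions
\[
f_t(\xi)=\int_V1_D\big(e^{-t}\xi+\sqrt{1-e^{-2t}}\,\zeta\big)\,\ud\mathrm g(\zeta),\qquad t>0,
\]
are basic, and they are clearly $\Gamma$ invariant. By equidistance, the set of values of $f_t$ on $\B_s(\xi)$ depends only on $s$ and on the leaf of $\xi$. Hence $|\nabla f_t|$ is basic as well, and \eqref{moment} applies to it. Up to a dilation, $f_t$ is a Gaussian mollification of $1_D$. As $t\to0$, the measures $|\nabla f_t|\,\ud\xi$ thus converge weakly to the area measure of $\pa^*D$, and they have uniformly Gaussian tails because $D$ is bounded. Their first moments converge, and so $\int_{\pa^*D}\xi\in V_0$.\qed

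\end{document}
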